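\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{ques}[prop]{Question}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\inter{\mathop{\rm int}\nolimits}
\def\Mod{\mathop{\rm Mod}\nolimits}
\def\SW{\mathop{\rm SW}\nolimits}
\def\ks{\mathop{\rm ks}\nolimits}
\def\co{\colon\thinspace}
\def\wt{\widetilde}
\def\wh{\widehat}
\begin{document}
\title{Stabilization, covering spaces and exotic smoothings of closed 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Every closed, oriented topological 4-manifold with vanishing Kirby--Siebenmann invariant acquires infinitely many smoothings when summed with a suitable number of copies of $S^2\times S^2$. There is no hypothesis on the fundamental group. All large numbers of one parity are suitable, and all large numbers if the signature is odd. The smoothings can be chosen to be symplectic. They can instead be chosen to have pairwise nondiffeomorphic universal covers, which we distinguish by a method from the theory of exotic smoothings of $\R^4$.
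\end{abstract}
\maketitle

\section{Introduction}\label{Intro}

A closed topological manifold of dimension other than four has at most finitely many smoothings. In dimension four, gauge theory has been producing infinite families since the 1980s, and it is a central open problem whether every smoothable closed 4-manifold has infinitely many (e.g.\ \cite[Question~1]{To}). Experience shows that exotic smoothings are easier to find when the second homology is large. This suggests a stable form of the problem. For a closed, oriented topological 4-manifold $M$, let
$$M_n=M\#\,n(S^2\times S^2).$$
Some $M_n$ is smoothable if and only if the Kirby--Siebenmann invariant $\ks(M)$ vanishes \cite[Section~8.6]{FQ}. In that case, must some $M_n$ have infinitely many smoothings?

For simply connected $M$, an affirmative answer comes from symplectic geography; see for example J.~Park \cite{P1} and Baykur and Hamada \cite{BH}. Other fundamental groups have been treated one family at a time. Baykur, Stipsicz and Szab\'o \cite{BSS} handle the nonspin manifolds with group $\Z_{4k+2}$, with at most seven exceptions for each $k$, and Ladu and Tagliente \cite{LT} handle the nonspin manifolds with group $\Z_{4k}$ and $b_\pm\ge15$. In another direction, every finitely presented group is the fundamental group of {\em some} symplectic 4-manifold (Gompf \cite{symp}), and of some with infinitely many smoothings (Park \cite{P2}). Those constructions do not prescribe the other stable invariants, such as the image of the fundamental class in $H_4(\pi_1M)$. Thus, they do not decide the problem when $M$ is, say, hyperbolic. In this paper we solve the stable problem for every $M$, and show that the smoothings stay distinct in all covering spaces.

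Call a closed, oriented 4-manifold {\em admissible} if $1-b_1+b_+$ is even, or equivalently, $\chi+\sigma\equiv0$ mod 4. Exactly one of $M_n$ and $M_{n+1}$ is admissible.

\begin{thm}\label{main}
Let $M$ be a closed, oriented topological 4-manifold with $\ks(M)=0$. If $n$ is sufficiently large and $M_n$ is admissible, then $M_n$ has infinitely many smoothings. They can be chosen so that the universal cover of each contains a compact submanifold that embeds in none of the other universal covers, with either orientation.
\end{thm}

\noindent In particular, no two of these smoothings have a common covering space. Every symplectic 4-manifold is admissible and has $\ks=0$. We also find that, stably, there is no other restriction on its homeomorphism type:

\begin{thm}\label{sympl}
For the same $M$ and $n$, there are infinitely many pairwise nondiffeomorphic symplectic manifolds homeomorphic to $M_n$.
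\end{thm}

\noindent Fine and Panov \cite{FP} showed that each closed, oriented smooth manifold of even dimension receives a map of positive degree from a symplectic manifold. Collapsing $M_n$ to $M$, we see that in dimension four the map can be chosen to have degree one and to induce an isomorphism of fundamental groups.

Admissibility can often be dropped if we only wish to count smoothings:

\begin{thm}\label{parity}
For $M$ as above and $n$ sufficiently large, $M_n$ has infinitely many smoothings in each of the following cases:
\begin{itemize}
\item[(a)] $\sigma(M)$ is odd.
\item[(b)] $b_1(M)=0$, and $b_+(M_n)$ and $b_-(M_n)$ are not both divisible by 8.
\end{itemize}
\end{thm}

For finite fundamental groups, stabilization disappears from the statement:

\begin{cor}\label{finite}
Fix a finite group $\pi$ and an integer $\sigma$. Consider the closed, oriented topological 4-manifolds with fundamental group $\pi$, signature $\sigma$ and $\ks=0$, for which $b_+$ and $b_-$ are not both divisible by 8. All but finitely many of them have infinitely many smoothings.
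\end{cor}

\noindent We make no estimate of $n$, so \cite{BSS} and \cite{LT} remain sharper for the groups they treat. We do not address the unstabilized problem. (Exotic 4-spheres have just been announced; see \cite{V} for conditional consequences. Nothing here depends on that announcement.)

Our method for distinguishing the universal covers comes from Gompf's work on diffeotopy groups of exotic smoothings of $\R^4$ \cite{G}. He sums copies of one piece along an infinite orbit of a group action. A compact subset meets only finitely many copies. The rest can be discarded, and what remains can be embedded, with no regard for the symmetry, in a closed manifold where Seiberg--Witten theory applies. The universal covers of our manifolds are equivariant sums of this kind, taken along tori instead of rays. Since $\pi_1M$ need not be residually finite, we cannot use finite covers to close them up. We discard summands instead, and close up the remainder with the help of a commutator trick of Burago, Ivanov and Polterovich \cite{BIP}.

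To construct the manifolds, we start from an achiral Lefschetz fibration given by Etnyre and Fuller \cite{EF} and Baykur \cite{B}. We trade its negative Dehn twists for positive twists and commutators, in the spirit of \cite{EKKOS}, but working in subsurfaces that are nullhomotopic in $M$. We then correct the fundamental group by sums along tori as in \cite{symp}. Apart from the signature, these operations do not affect the invariants of Kreck's stable classification \cite{K}.

Section~\ref{Review} collects the symplectic and gauge-theoretic background, and Section~\ref{Bordism} sets up the bordism theory. The manifolds are built in Section~\ref{Build} and their covers are closed up in Section~\ref{Covers}. The results stated above are proved in Section~\ref{Apps}. Unless otherwise indicated, manifolds are smooth, connected and oriented, and homeomorphisms and codimension-0 embeddings preserve orientation. Smoothings are counted up to diffeomorphism. For a compact surface $S$, the group $\Mod(S)$ consists of the isotopy classes of diffeomorphisms rel boundary. A {\em standard system} on a surface of genus $g$ with one boundary circle consists of $g$ disjoint pairs of simple closed curves, the two curves of each pair crossing once.

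\section{Review of symplectic constructions}\label{Review}

A {\em nucleus} will mean a copy $N$ of a regular neighborhood of a cusp fiber and a section in an elliptic K3-surface \cite[Section~3.1]{GS}. It is simply connected, its intersection form is hyperbolic of rank 2, and its boundary is a homology sphere. We denote a regular fiber in $N$ by $R$. The section is a sphere of square $-2$ meeting $R$ once, so $R$ has simply connected complement in every simply connected manifold containing $N$. We will recognize homeomorphism types by the following result of Freedman \cite{F} and Boyer \cite{Bo}.

\begin{thm}\label{homeo}
Two compact, simply connected smooth 4-manifolds with the same homology sphere boundary and isomorphic intersection forms are homeomorphic rel boundary.
\end{thm}

To {\em sum} two 4-manifolds along tori of square 0, we delete tubular neighborhoods and glue the boundaries by an orientation-reversing isomorphism of circle bundles. Both $\chi$ and $\sigma$ add. If the tori are symplectic of equal area, and are identified preserving their orientations, then the sum is symplectic for every choice of framings. The forms are unchanged away from the tori \cite[Theorem~1.4]{symp}. The next observation is essentially \cite[Lemma~1.6]{symp}.

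\begin{lem}\label{perturb}
Given finitely many disjoint Lagrangian tori in a closed symplectic 4-manifold, each nontrivial in real homology, a small perturbation of the form makes them all symplectic. For the fiber of a nucleus, the perturbation can be supported in the nucleus and can induce either orientation on the fiber.
\end{lem}

\begin{proof}
Choose a closed 2-form with nonzero integral on each torus. Add an exact form supported near the tori so that it restricts to an area form on each. Then add a small multiple of the result to the symplectic form. In a nucleus, start with a Thom form of the section, with either sign.
\end{proof}

\begin{de}
A {\em block} is a closed, simply connected, spin, symplectic 4-manifold with two disjoint nuclei whose fibers are Lagrangian.
\end{de}

\noindent The K3-surface is a block: View it as the symplectic fiber sum of two rational elliptic surfaces. The two rim tori in the neck are Lagrangian, and are fibers of disjoint nuclei (\cite{GM}, \cite[Section~3.1]{GS}).

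For a torus $T\subset X$ of square 0 and a block $L$, let $X\#_TL$ denote a sum along $T$ and the fiber of the first nucleus of $L$. Its fundamental group is the quotient of $\pi_1X$ by the normal closure of the image of $\pi_1T$. If $X$ and $T$ are symplectic, then so is $X\#_TL$ for every choice of gluing, since we can perturb and rescale the form on $L$. The second nucleus of $L$ survives with Lagrangian fiber. We call it the {\em spare nucleus} of $L$.

For a nucleus $N\subset X$ and a knot $K\subset S^3$, let $N_K\subset X_K$ be the result of Fintushel--Stern knot surgery on $R$ \cite{FS}. Then $N_K$ is simply connected with the same intersection form as $N$, so $X_K$ is homeomorphic to $X$. If $R$ is symplectic and $K$ is fibered, then $X_K$ is symplectic. For closed $X$ with $b_+>1$, write the Seiberg--Witten invariant as
$$\SW(X)=\sum_{\mathfrak s}\SW_X(\mathfrak s)\,e^{c_1(\mathfrak s)}\in\Z[H^2(X)/\text{torsion}].$$
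We identify $R$ with its Poincar\'e dual, and let $\Delta_K$ denote the symmetrized Alexander polynomial.

\begin{thm}\label{sw}
Let $X$ be closed with $b_+>1$.
\begin{itemize}
\item[(a)] $\SW(X_K)=\pm\SW(X)\,\Delta_K(e^{2R})$, under the usual identification of the cohomology groups.
\item[(b)] If $(X,\omega)$ is symplectic, then among the $\mathfrak s$ with $\SW_X(\mathfrak s)\ne0$ there is a unique one minimizing $c_1(\mathfrak s)\cdot[\omega]$, and its invariant is $\pm1$. Every $\mathfrak s$ with nonzero invariant comes from an almost complex structure.
\item[(c)] If $\SW(X)\ne0$, then $X$ contains no embedded sphere of positive square.
\end{itemize}
\end{thm}

\noindent Part (a) is from \cite{FS}. For arbitrary $\pi_1X$ it follows from Taubes' gluing theorem \cite[Theorem~1.1]{T3} and \cite{MT}. Part (b) is due to Taubes \cite{T1}, \cite{T2}. For (c), see \cite[Section~2.4]{GS}.

Our Lefschetz fibrations have connected fibers, and the base may have any genus. We call one {\em achiral} if critical points of both orientations are allowed, and {\em positive} if all critical points are positively oriented and lie in distinct fibers, and all vanishing cycles are nonseparating. We need a relative form of the Thurston--Gompf construction.

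\begin{lem}\label{lagr}
Let $p\co Y\to B$ be a closed, positive Lefschetz fibration with fiber $\Sigma$. Suppose it is a product $\Sigma\times V$ over a compact subsurface $V\subset B$, and contains a product subbundle $U\times B$ extending $U\times V$. Here $U\subset\Sigma$ is a nonempty disjoint union of compact subsurfaces, each with one boundary circle. Then $Y$ has a symplectic form for which every product of curves $\gamma\times\delta$ in $U\times B$ or in $\Sigma\times V$ is Lagrangian.
\end{lem}

\begin{proof}
We follow the proof of \cite[Theorem~10.2.18]{GS}. Choose 2-forms $\alpha$ and $\zeta$ on $\Sigma$, each with integral 1, where $\alpha$ is an area form and $\zeta$ is supported in $\inter U$. Write $\alpha-\zeta=d\theta$. Pull $\zeta$ back to $U\times B$ and extend it by zero over $Y$.

The cited proof gives a finite open cover $\{O_i\}$ of $B$, and closed forms $\zeta+d\theta_i$ on the sets $p^{-1}(O_i)$ that are positive on the fibers and standard near the critical points. Away from the critical points these are pulled back from a fiber by a retraction, which we take to be the projection on $U\times O_i$. Thus, we may assume that they equal $\alpha$ there. We let $O_0$ be a neighborhood of $V$, with $\theta_0=\theta$, and let the other $O_i$ avoid $V$.

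Each $\theta_i-\theta$ is closed on $U\times O_i$. It is exact near $\partial U\times O_i$, since each circle of $\partial U$ bounds in $U$, so it extends to a closed form on $p^{-1}(O_i)$. Subtracting this extension, we arrange that $\theta_i=\theta$ on $U\times O_i$. For a suitable partition of unity $\{\rho_i\}$ on $B$, set $\eta=\zeta+d\sum(\rho_i\circ p)\theta_i$. As in \cite{GS}, $t\eta+p^*\omega_B$ is symplectic for small $t>0$. This is a product form on both $U\times B$ and $\Sigma\times V$, since $\eta=\alpha$ there.
\end{proof}

\section{Bordism over a 4-manifold}\label{Bordism}

Fix a closed smooth 4-manifold $M$, and let $\pi=\pi_1M$. A {\em marking} of a manifold $Y$ is a map $f\co Y\to M$ together with a spin structure on $TY\oplus f^*TM$. We use the letter $f$ for all such maps, and carry markings along homotopies of $f$. The identity map marks $M$ itself, since $TM\oplus TM$ has a canonical spin structure. Where $f$ is constant, a marking is just a spin structure. Boundaries and regular fibers inherit markings, and the product of a marked manifold with a spin manifold is marked.

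Let $\Omega$ be the bordism group of closed, marked 4-manifolds. We write $Y\sim Y'$ if $[Y]-[Y']\in\Omega$ is represented by a spin manifold with constant map. Since $\sigma/16\co\Omega_4^{\rm spin}\to\Z$ is an isomorphism, the signatures then differ by a multiple of 16, and $[Y]=[Y']$ if they agree. We will use the standard identity
\begin{equation}\label{cut}
[A\cup\overline{A'}]+[A'\cup\overline{A''}]=[A\cup\overline{A''}],
\end{equation}
valid for three marked manifolds with the same marked boundary.

\begin{lem}\label{kreck}
Suppose that $X\sim M$, that $\sigma(X)=\sigma(M)$, and that $f\co X\to M$ induces an isomorphism on $\pi_1$. Then $X\#a(S^2\times S^2)$ is diffeomorphic to $M\#b(S^2\times S^2)$ for some $a,b\ge0$.
\end{lem}

\begin{proof}
A marking is a lift of the stable normal bundle through the map $M\times B{\rm Spin}\to B{\rm SO}$ classifying the sum of $TM$ and the universal bundle. Let $\mathcal B\to B{\rm SO}$ be the Moore--Postnikov stage of this map with $\pi_1\mathcal B=\pi$ and with $\pi_2\mathcal B$ the image of $w_2\co\pi_2M\to\Z_2$. This is the normal 1-type of $M$. The hypotheses imply that $[X]=[M]$ in $\Omega$, so $X$ and $M$ are bordant over $\mathcal B$, and $f$ has degree one. A map of degree one inducing an isomorphism on $\pi_1$ is surjective on $\pi_2$, by Poincar\'e duality with $\Z\pi$ coefficients. Thus, both maps to $\mathcal B$ are 2-connected. Kreck's theorem \cite{K} states that closed 4-manifolds with bordant 2-connected lifts to their normal 1-type are stably diffeomorphic.
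\end{proof}

\begin{lem}\label{marksum}
Let $T$ be a torus of square 0 in a closed, marked 4-manifold $Y$, with $f|T$ nullhomotopic, and let $L$ be a block. For a suitable gluing, the marking on the complement of $T$ extends over $Y\#_TL$, with $f$ constant on the part coming from $L$, and $Y\#_TL\sim Y$.
\end{lem}

\begin{proof}
After a homotopy, $f$ is constant on a tubular neighborhood of $T$, which is then spin. Adding a twist to the normal framing along a circle changes the induced spin structure on that circle. Thus, changes of framing act transitively on the spin structures of $T^2\times D^2$, and we can choose the gluing to match the given ones. Joining $Y\times I$ to $L\times I$ by a copy of $T^2\times D^2\times I$ gives a marked bordism from $Y\sqcup L$ to the sum.
\end{proof}

\noindent All of our sums with blocks will be formed in this way. In particular, the sum of two blocks along one nucleus fiber from each is again a block.

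\section{Symplectic representatives}\label{Build}

We continue with a fixed smooth $M$. Our manifolds will all have the following form.

\begin{de}
A {\em prepared fibration} is a closed, marked, positive Lefschetz fibration $Y\to B$ with fiber $\Sigma$, together with a subsurface $U\subset\Sigma$ and disjoint subsurfaces $V,V'\subset B$, each of genus 2 with one boundary circle, such that:
\begin{itemize}
\item[(i)] $Y$ contains a product subbundle $U\times B$ on which $f$ is constant.
\item[(ii)] Over each of $V$ and $V'$ the fibration is a product, compatibly with (i), and $f$ factors through the projection to $\Sigma$.
\end{itemize}
\end{de}

Let $\Gamma$ be a finite set of simple closed curves in $\Sigma-U$, each nonseparating in $\Sigma$ and nullhomotopic in $M$. (We identify $\Sigma$ with a fiber over $V$.) Choose standard systems $\gamma_1,\gamma_1^*,\gamma_2,\gamma_2^*$ on $U$ and $\delta_1,\delta_1^*,\delta_2,\delta_2^*$ on $V$. Consider the following tori in $Y$:
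\begin{itemize}
\item $\gamma_1^*\times\delta_1$, $\gamma_2\times\delta_1^*$, $\gamma_2^*\times\delta_2$ and $\gamma_1\times\delta_2^*$;
\item $\gamma\times\delta_1$ for $\gamma\in\Gamma$, each with its own parallel copy of $\delta_1$;
\item $\gamma_1\times\delta$ for $\delta$ in a standard system on $B-\inter V$, each with its own parallel copy of $\gamma_1$.
\end{itemize}
There are $|\Gamma|+2\,{\rm genus}(B)$ of these. They are disjoint, since any two have disjoint projections to one factor of a product region containing them, or lie on opposite sides of $\partial U\times B$. Each has square 0 and is nullhomotopic in $M$. Each is nontrivial in real homology, since it meets a product of dual curves once. Sum $Y$ with a block along each torus. We call the result a {\em block sum on $(Y,\Gamma)$}.

By Lemmas~\ref{lagr}, \ref{perturb} and~\ref{marksum}, every block sum $X$ is symplectic and satisfies $X\sim Y$. It contains at least four spare nuclei, and
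\begin{equation}\label{pi}
\pi_1X=\pi_1Y/\langle\!\langle\,\pi_1(U\times B),\,\Gamma\,\rangle\!\rangle.
\end{equation}
Note that $\pi_1Y$ is generated by the images of $\pi_1\Sigma$ and $\pi_1(U\times B)$.

\begin{thm}\label{build}
There is a pair $(Y,\Gamma)$ such that for all sufficiently large $n$ with $M_n$ admissible, some block sum $X$ on $(Y,\Gamma)$ is homeomorphic to $M_n$. The map $f\co X\to M$ induces an isomorphism on $\pi_1$.
\end{thm}

The proof uses three lemmas. The first supplies enough blocks. (Much sharper geography results are known, e.g.\ \cite{P1}, \cite{BH}. We give a proof because we need the nuclei.)

\begin{lem}\label{blocks}
Every multiple of 16 is the signature of a block. For every sufficiently large $k$ there is a block $L_k$ with $\sigma=0$ and $\chi=4k$.
\end{lem}

\begin{proof}
The pairs $(\chi,\sigma)$ realized by blocks form a semigroup containing $(24,-16)$. Suppose $Y$ is a prepared fibration with $f$ constant, and $\Gamma$ is a standard system on $\Sigma-\inter U$. By \eqref{pi}, summing with K3-surfaces along the $m$ resulting tori gives a block with invariants $(\chi(Y)+24m,\ \sigma(Y)-16m)$.

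There is a surface bundle over a closed surface $B_*$ with positive signature and a section of square 0 \cite{EKKOS}. Delete a neighborhood of the section to get a bundle $E$ with fiber $S_*$ and trivialized boundary. After passing to a finite cover of $B_*$, we may assume that the monodromy fixes a spin structure on $S_*$. Then $E$ has a spin structure that is a product on its boundary (cf.\ the paragraph after this proof). Let $\Sigma$ be a sphere with $j+1$ holes, filled by $U$ and $j$ copies of $S_*$. Using $E$ for each copy gives a spin $\Sigma$-bundle over $B_*$. Pull it back to a $j$-fold cover of $B_*$, and fiber sum with product bundles to introduce $V$ and $V'$. By Novikov additivity, the resulting $Y$ has signature $j^2\sigma(E)$, whereas $m$ grows linearly with $j$. Thus, some block has positive signature. Adding K3-surfaces, we get a block with invariants $(x,16)$ for some $x$. This proves the first sentence.

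Write $x+24=4r$, so $r$ is a positive integer and $(4r,0)$ is realized. Next let $Y$ be a product of surfaces of genera 2 and $h\ge4$. Adding $m$ copies of $(x,16)$ to the resulting block, we realize $(4(h-1+mr),0)$. Choose $h$ so that $h-1$ is prime to $r$. Then $r$ and $h-1+mr$ are coprime, so they generate a semigroup containing all large integers.
\end{proof}

Next we remove a negative critical point. Let $S$ be a surface of genus 3 with two boundary circles, let $c\subset S$ be parallel to one of them, and let $\tau\in\Mod(S)$ be the right Dehn twist on $c$. Fix a spin structure on $\partial S$, and let $\mathcal S$ be the finite set of its extensions over $S$, up to isomorphism rel boundary. Consider an $S$-bundle over a spin manifold $A$ of dimension 1 or 2, with trivialized subbundle $\partial S\times A$. The extensions over this bundle of the product spin structure on $\partial S\times A$ correspond bijectively to the elements of $\mathcal S$ fixed by the monodromy. This is because $H^0(S,\partial S;\Z_2)=0$: An extension over a fiber has no nontrivial automorphisms, so extensions over small subsets of $A$ that agree on the fibers patch together uniquely.

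\begin{lem}\label{trade}
Let $E^-\to D^2$ be the achiral Lefschetz fibration with fiber $S$ and a single critical point, which is negative with vanishing cycle $c$. Suppose $E^-$ has a spin structure that is a product on $\partial S\times D^2$. Then there is a Lefschetz fibration $E^+\to A$ with fiber $S$, over a spin surface with one boundary circle, such that:
\begin{itemize}
\item[(a)] There is at least one critical point, and each is positive with vanishing cycle $c$.
\item[(b)] $E^+$ contains a product subbundle $\partial S\times A$, and has a spin structure that is a product there.
\item[(c)] The restrictions of $E^+$ and $E^-$ over the boundary circles are isomorphic as spin bundles, rel $\partial S\times S^1$.
\end{itemize}
\end{lem}

\begin{proof}
The spin structure on $E^-$ determines an element $s\in\mathcal S$ fixed by $\tau$. Let $G_s$ be the stabilizer of $s$ in $G=\Mod(S)$, and let $d$ be its index. The group $G$ is perfect since $S$ has genus 3 (see \cite{Ko}), and $\tau$ is central in $G$. The transfer $H_1(G)\to H_1(G_s)$ sends a central element to its $d^{\rm th}$ power, so $\tau^d$ lies in the commutator subgroup of $G_s$. Thus, we can write
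$$\tau^{-1}=\tau^{2d-1}\prod_{j=1}^h[x_j,y_j],\qquad x_j,y_j\in G_s.$$
This factorization defines $E^+$ over a surface $A$ of genus $h$, with $2d-1$ critical points and the same boundary monodromy as $E^-$.

Choose any spin structure on $A$. It restricts to the bounding structure on $\partial A$. Over the complement of small disks around the critical values, $s$ determines a spin structure on $E^+$. Over each such disk, $E^+$ is a copy of $E^-$ with the orientation of the base reversed, so it also has a spin structure inducing $s$. By uniqueness over circles, these structures fit together and satisfy (c).
\end{proof}

\begin{lem}\label{prepare}
There is a prepared fibration $Y\sim M$ and a set $\Gamma$ as above, such that $f$ maps the group \eqref{pi} isomorphically onto $\pi$.
\end{lem}

\begin{proof}
We can write $M$ as a union of two achiral Lefschetz fibrations over $D^2$, with the same bounded fiber $P$, inducing the same open book on their common boundary \cite{EF}, \cite{B}. By \cite[Theorem~5.1]{B}, the vanishing cycles $c_i$ can be taken to be homologically nontrivial in $P$. Let $M^\circ$ be the complement of a tubular neighborhood $\partial P\times D^3$ of the binding. This is an achiral Lefschetz fibration over $S^2$ with fiber $P$, restricting to the projection on its boundary $\partial P\times S^2$. By general position,
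\begin{equation}\label{page}
\pi=\pi_1M^\circ=\pi_1P/\langle\!\langle c_i\rangle\!\rangle.
\end{equation}

We first close up the fiber. Let $P'$ be the connected sum of the marked surface $\overline P$ with closed surfaces of genera 3 and 2, each with a constant map and a bounding spin structure. Let $H$ and $U$ denote these two punctured summands. The marking on $\partial P\times D^3$ is isomorphic to a product, so it extends over $P'\times D^3$. Then $(M\times I)\cup(P'\times D^3)$ is a marked bordism from $M$ to
$$Y_0=M^\circ\cup(P'\times S^2).$$
This is an achiral Lefschetz fibration with closed fiber $\Sigma=P\cup P'$. Its vanishing cycles are nonseparating, since $\Sigma$ retracts to $P$. The fiber bounds as a marked surface, namely the boundary sum of $P\times I$ with two spin 3-manifolds.

Choose arcs cutting $P$ into a disk. Let $\Gamma$ consist of their doubles in $\Sigma$, drawn to avoid $H$ and $U$, together with a standard system on $H$. These curves are nonseparating, and are nullhomotopic in $M$. Killing them and $\pi_1U$ reduces $\pi_1\Sigma$ to $\pi_1P$.

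Now let $D\subset S^2$ be a small disk around a negative critical value, with vanishing cycle $c$. Let $S\subset\Sigma-U$ be a regular neighborhood of the union of $c$, $H$ and an arc joining them. Then $(S,c)$ is as in Lemma~\ref{trade}, and the part of $Y_0$ over $D$ is
$$\big((\Sigma-\inter S)\times D\big)\cup E^-.$$
The inclusion of $H$ into $E^-$ is a homotopy equivalence, and $f|H$ is constant. After a homotopy rel $U\times S^2$, we may therefore assume that $f$ is constant on $E^-$ and that the marking on $(\Sigma-\inter S)\times D$ is a product. Replace this part of $Y_0$ by
$$\big((\Sigma-\inter S)\times A\big)\cup E^+.$$
By Lemma~\ref{trade} the marking extends, as a product on the first piece and with $f$ constant on $E^+$. Let $A'=A\cup\overline D$. Applying \eqref{cut} twice, we see that the bordism class changes by
$$[\Sigma\times A']+\big[(E^+\cup\overline{E^-})\cup\overline{S\times A'}\,\big].$$
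The first term vanishes since $\Sigma$ bounds, and the second has constant map. Thus, the $\sim$-class is unchanged.

Perform this replacement at each negative critical value, using disjoint disks. Then fiber sum with two product bundles over spin surfaces of genus 2, to introduce $V$ and $V'$. This does not change the bordism class, again since $\Sigma$ bounds. We obtain a prepared fibration $Y\sim M$. Each $c_i$ is still a vanishing cycle, so the group \eqref{pi} is a quotient of $\pi_1P/\langle\!\langle c_i\rangle\!\rangle$. The quotient map followed by $f_*$ is the isomorphism \eqref{page}, so both maps are isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{build}]
Take $(Y,\Gamma)$ from Lemma~\ref{prepare}. Every block sum on it is $\sim$-equivalent to $M$, and $f$ induces an isomorphism on $\pi_1$. Its signature differs from that of $M$ by a multiple of 16. By Lemma~\ref{blocks}, we can choose a block sum $X_0$ with $\sigma(X_0)=\sigma(M)$. Lemma~\ref{kreck} gives a diffeomorphism from $X_0\#a(S^2\times S^2)$ to $M_b$.

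Let $N\subset X_0$ be a spare nucleus with fiber $R$, and let $X=X_0\#_RL_k$. This is another block sum on $(Y,\Gamma)$, with one block enlarged. The manifold $N\#_RL_k$ is simply connected and spin, with boundary $\partial N$, signature 0 and $b_2=4k+2$. Its intersection form is therefore that of $N\#2k(S^2\times S^2)$. By Theorem~\ref{homeo}, $X$ is homeomorphic to $X_0\#2k(S^2\times S^2)$, which is $M_{2k+b-a}$ when $2k\ge a$. This realizes all large $n$ of one parity. It is the admissible parity, since $X$ is symplectic.
\end{proof}

\section{Closing up the universal cover}\label{Covers}

Let $X$ be a block sum given by Theorem~\ref{build}, and fix a spare nucleus $N\subset X$. For a knot $K$, let $\wt X_K$ be the universal cover of $X_K$.

\begin{thm}\label{close}
For every compact subset of $\wt X_K$ there is a closed symplectic manifold $\wh X$ with $b_+>1$, and a finite collection of disjoint nuclei in $\wh X$, such that a neighborhood of the subset embeds in the manifold obtained by knot surgery with $K$ in each of these nuclei.
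\end{thm}

If $\pi$ is finite, we can take $\wh X$ to be the universal cover of $X$, so we assume that $\pi$ is infinite. Let $\wt Y\to Y$ be the pullback by $f$ of the universal covering of $M$. Since $\pi_1\Sigma$ maps onto $\pi$, the regular fiber $\wt\Sigma$ of $\wt Y\to B$ is connected and noncompact. The subbundle $U\times B$, the vanishing cycles and the tori all lift homeomorphically. We obtain $\wt X_K$ from $\wt Y$ by summing equivariantly along all lifts of the tori. As in \cite{G}, we will keep only finitely many summands. The difficulty is that we must also truncate $\wt Y$, which destroys the relation satisfied by its monodromy. We repair the relation over $V'$, using the displacement trick of \cite{BIP}.

\begin{lem}[cf.\ \cite{BIP}]\label{two}
Let $W_0$ be a compact surface of genus at least 3, and let $\varphi\in\Mod(W_0)$. There is an integer $g$ with the following property: If $W_0$ lies in the interior of a compact surface $W$, and $W-\inter W_0$ is connected of genus at least $g$, then $\varphi$ is a product of two commutators in $\Mod(W)$.
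\end{lem}

\begin{proof}
Since $\Mod(W_0)$ is perfect, $\varphi=z_1\cdots z_m$ for some commutators $z_i$. For large $g$, we can find $m$ further disjoint copies of $W_0$ in $W$ such that the complement of all $m+1$ copies is connected. By the classification of surfaces, some $u\in\Mod(W)$ permutes the copies cyclically. For $x\in\Mod(W_0)$, write $x^{(i)}=u^ixu^{-i}$. Elements with distinct superscripts in $\{0,\dots,m\}$ commute. Thus, $z=\prod_{i=1}^m z_i^{(i)}$ is a single commutator. For $v=\prod_{i=0}^{m-1}(z_{i+1}\cdots z_m)^{(i)}$, computing in each copy gives $vuv^{-1}u^{-1}=\varphi z^{-1}$. Hence $\varphi=[v,u]z$.
\end{proof}

\begin{lem}\label{truncate}
Every compact subset $C\subset\wt Y$ has a neighborhood that embeds in a closed, positive Lefschetz fibration $\wh Y\to B$, with fiber $\wh\Sigma$, such that:
\begin{itemize}
\item[(a)] Over $V$, the fibration $\wh Y$ is a product and the embedding is a product map.
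\item[(b)] Each lift of $U\times B$ contained in $C$ becomes a product subbundle of $\wh Y$, compatibly with (a).
\item[(c)] If $\tilde\gamma$ is a lift of a curve of $\Gamma$, and $\tilde\gamma\times V\subset C$, then $\tilde\gamma$ is nonseparating in $\wh\Sigma$.
\end{itemize}
\end{lem}

\begin{proof}
Call a compact, connected subsurface of $\wt\Sigma$ {\em filled} if no component of its complement has compact closure. Every compact subset lies in the interior of a filled subsurface. Let $B^\circ=B-\inter V'$, and write $\wt Y=\wt Y^\circ\cup(\wt\Sigma\times V')$, where $\wt Y^\circ$ lies over $B^\circ$.

We begin by reserving places where genus can be added later. Choose a filled $\Sigma_0$ such that $\inter\Sigma_0\times V'$ contains the part of $C$ over $V'$. Each component of $\wt\Sigma-\Sigma_0$ contains infinitely many lifts of $U$, whereas $C$ meets only finitely many lifts of $U\times B$. For the $i^{\rm th}$ boundary circle of $\Sigma_0$, we can therefore choose a disk $Q_i$ in a lift of $U$ in the adjacent complementary component, so that the subbundles $Q_i\times B$ are disjoint from $C$ and from each other. Enlarge $\Sigma_0$ to a filled subsurface $\Sigma_0^+$ by adding disjoint boundary collars, stretching the $i^{\rm th}$ collar along an arc so that its interior contains $Q_i$. Consider the compact set
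$$C^+=(C\cap\wt Y^\circ)\cup(\Sigma_0^+\times\partial V')\cup\bigcup_i(Q_i\times B^\circ)\subset\wt Y^\circ.$$

Next we truncate $\wt Y^\circ$. Build $B^\circ$ from a slight enlargement of $V$ by attaching bands, and disks $D_k$ that each contain one critical value and are attached along one arc. Over the $j^{\rm th}$ band, $\wt Y^\circ$ is a product, attached to $\wt\Sigma\times V$ by the identity at one end and by a diffeomorphism $g_j$ of $\wt\Sigma$ at the other. Over $D_k$ it is a product, except that for each lift of an annular neighborhood of the vanishing cycle, the product of that annulus with $D_k$ is replaced by a standard neighborhood of a node.

Given a filled $\Sigma_1$, choose a filled $\Sigma_2$ whose interior contains $\Sigma_1$, each $g_j(\Sigma_1)$, and the finitely many lifted annuli meeting $\Sigma_1$. Let $Z\subset\wt Y^\circ$ consist of $\Sigma_2\times V$, the products of $\Sigma_1$ with the bands, and, over each $D_k$, the part corresponding to the union of $\Sigma_1$ with the annuli meeting it. For $\Sigma_1$ large, $Z$ is a neighborhood of $C^+$ in $\wt Y^\circ$.

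Cap off $\Sigma_2$ with a connected surface of genus 3, obtaining a closed surface $\Sigma'$. Every filled subsurface in $\inter\Sigma_2$ has connected complement in $\Sigma'$, since each component of its complement in $\Sigma_2$ reaches $\partial\Sigma_2$. This applies to $\Sigma_1$ and to $g_j(\Sigma_1)$. By the classification of surfaces, $g_j|\Sigma_1$ extends to a diffeomorphism of $\Sigma'$. Build a Lefschetz fibration $Y'\to B^\circ$ with fiber $\Sigma'$, using these extensions over the bands and keeping only the nodes in $Z$. Then $Y'$ contains a copy of $Z$.

Any lift $\tilde\gamma\subset\inter\Sigma_2$ of a vanishing cycle or a curve of $\Gamma$ is nonseparating in $\Sigma'$. To see this, take a simple closed curve in $\Sigma$ crossing the original curve once. Its preimage meets $\tilde\gamma$ in exactly one point. Follow the preimage in both directions from that point. Either it closes up in $\Sigma_2$, or both ends reach $\partial\Sigma_2$ and can be joined in the cap. In each case we obtain a closed curve crossing $\tilde\gamma$ once.

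It remains to fill in $\partial Y'$. This is a $\Sigma'$-bundle over a circle, containing the product subbundle $\Sigma_0^+\times\partial V'$. The complementary subbundle has trivialized boundary. Its fiber $W_0$ is the closed complement of a filled subsurface of $\inter\Sigma_2$, so it is connected with genus at least 3. Let $\varphi\in\Mod(W_0)$ be its monodromy. Now remove the subbundles $Q_i\times B^\circ$ from $Y'$, and glue in $F\times B^\circ$, where $F$ is a single connected surface with one boundary circle for each $i$. This changes neither $\varphi$ nor a neighborhood of $C$, and nonseparating curves remain nonseparating. The new fiber has the form $\wh\Sigma=\Sigma_0\cup W$. Here $W-\inter W_0$ is the union of $F$ with the punctured collars, so it is connected.

Choose the genus of $F$ so large that Lemma~\ref{two} applies. Since $V'$ has genus 2, the $W$-bundle over $\partial V'$ extends to a $W$-bundle over $V'$ with trivialized boundary. Attach this bundle, together with $\Sigma_0\times V'$, to obtain a closed manifold $\wh Y$ containing a neighborhood of $C$. Finally, perturb the projection near the critical points so that they lie in distinct fibers. Conditions (a)--(c) hold by construction.
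\end{proof}

\begin{proof}[Proof of Theorem~\ref{close}]
A compact neighborhood of the given subset meets only finitely many of the summands of $\wt X_K$. Let $T_1,\dots,T_m\subset\wt Y$ be the corresponding lifted tori, with others included if necessary so that $m\ge2$. Choose a compact $C\subset\wt Y$ containing the rest of the neighborhood, together with tubular neighborhoods of the $T_i$. Enlarge $C$ so that it contains at least one lift of $U\times B$, each such lift that contains some $T_i$, and $\tilde\gamma\times V$ for each remaining torus $T_i=\tilde\gamma\times\delta_1$.

Apply Lemma~\ref{truncate}. By Lemma~\ref{lagr}, the $T_i$ are Lagrangian for some symplectic form on $\wh Y$. Each meets a product of dual curves once, either in its lift of $U\times B$ or, by (c), in $\wh\Sigma\times V$. Thus, Lemma~\ref{perturb} makes them all symplectic. Let $\wh X$ be the sum of $\wh Y$ with the corresponding blocks along $T_1,\dots,T_m$, using the gluing maps lifted from $X$. This is symplectic. It has $b_+\ge2$ since it contains $m$ disjoint spare nuclei. Performing knot surgery in those that are lifts of $N$ gives the required manifold.
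\end{proof}

\section{Distinguishing the smoothings}\label{Apps}

We now prove the results of Section~\ref{Intro}. After stabilizing $M$, we may assume it is smooth \cite[Section~8.6]{FQ}. For $n$ large with $M_n$ admissible, let $X$ be the symplectic manifold homeomorphic to $M_n$ given by Theorem~\ref{build}, and let $N\subset X$ be a spare nucleus. Every $X_K$ is then a smoothing of $M_n$. The next argument elaborates on the observation in \cite{FS} that knots with nonmonic Alexander polynomial produce nonsymplectic manifolds.

\begin{proof}[Proof of Theorem~\ref{main}]
For each prime $p$, let $K(p)$ be the twist knot with
$$\Delta_{K(p)}(t)=pt-(2p-1)+pt^{-1}.$$
Let $C_p\subset\wt X_{K(p)}$ be a compact, connected, codimension-0 submanifold containing a lift of $N_{K(p)}$ and a lift of another spare nucleus. The latter contains a sphere of square $-2$. We show that $C_q$ does not embed in $\wt X_{K(p)}$ when $q\ne p$.

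Suppose it does. By Theorem~\ref{close}, $C_q$ embeds in a closed manifold $Z$ obtained from a symplectic manifold $(\wh X,\omega)$ with $b_+>1$ by surgery with $K(p)$ in disjoint nuclei. Let $R_1,\dots,R_l$ be their fibers. Theorem~\ref{sw}(a) gives
$$\SW(Z)=\pm\SW(\wh X)\prod_{i=1}^l\Delta_{K(p)}(e^{2R_i}).$$
Choose a translation-invariant total order on $H^2/\text{torsion}$ refining the comparison of pairings with $[\omega]$. The coefficient of the lowest term is then multiplicative on the group ring. It is $\pm1$ for $\SW(\wh X)$ by Theorem~\ref{sw}(b), and $p$ for each of the other factors since $R_i$ is not torsion. Thus, the lowest coefficient of $\SW(Z)$ is $\pm p^l$.

In particular, $\SW(Z)\ne0$, so $Z$ contains no sphere of square $+2$, and the embedding of $C_q$ must preserve orientation. Replace the embedded $N_{K(q)}$ by $N$. This gives a closed manifold $Z'$ with the same $b_+$ and with $Z'_{K(q)}=Z$. By Theorem~\ref{sw}(a) again, $\SW(Z)$ is divisible by $\Delta_{K(q)}(e^{2R})$ for a nontorsion class $R$. Hence $q$ divides $p^l$, a contradiction.
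\end{proof}

\begin{proof}[Proof of Theorem~\ref{sympl}]
Let $J(m)$ be the $(2,2m+1)$-torus knot. It is fibered, so $X_{J(m)}$ is symplectic by Lemma~\ref{perturb}. By Theorem~\ref{sw}(b), there is a coset of $\Z R$ on which $\SW(X)$ is nonzero mod 2. The extreme terms of $\Delta_{J(m)}$ are $t^{\pm m}$. Thus, $X_{J(m)}$ has two spin$^c$ structures with odd invariant whose Chern classes differ, modulo torsion, by $lR$ for some $l\ge4m$. A fixed closed manifold with $b_+>1$ has only finitely many basic classes, so their nonzero differences modulo torsion have bounded divisibility. Hence each diffeomorphism type occurs for only finitely many $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{parity}]
Note that $\overline{M_n}=(\overline M)_n$. If $\sigma(M)$ is odd, then one of $M_n$ and $\overline{M_n}$ is admissible, so (a) follows from Theorem~\ref{main}.

For (b), reverse orientation if necessary so that $b=b_+(M_n)$ is not divisible by 8. If $b$ is odd, then $M_n$ is admissible. Otherwise, set $j=1$ if $b\equiv2$ mod 4, and $j=3$ if $b\equiv4$ mod 8. Fix a block $L=L_k$ with $k$ even. It is homeomorphic to $\#(2k-1)(S^2\times S^2)$, so $b_+(L)\equiv3$ mod 4. For large $n$, Theorem~\ref{build} gives an $X$ homeomorphic to $M_{n-j(2k-1)}$, with $b_+(X)\equiv3$ mod 4. Each $X_{J(m)}\#jL$ is then a smoothing of $M_n$.

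Bauer \cite[Proposition~4.5]{Ba} considers connected sums of almost complex 4-manifolds, each with $b_1=0$, $b_+\equiv3$ mod 4 and odd Seiberg--Witten invariant. He shows that the stable cohomotopy invariant of the sum is nonzero if there are two summands, or if there are four and the sum has $b_+\equiv4$ mod 8. By Theorem~\ref{sw}(b), this applies to the two spin$^c$ structures in the previous proof, summed with the canonical structure on each copy of $L$. Their Chern classes still differ by $lR$ with $l\ge4m$. On a fixed manifold, compactness for the Seiberg--Witten equations leaves only finitely many spin$^c$ structures with nonzero stable cohomotopy invariant. We conclude as before.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{finite}]
There are finitely many normal 1-types with fundamental group $\pi$, and on each corresponding bordism group the signature has finite kernel. By \cite{K}, the manifolds in question fall into finitely many stable homeomorphism classes. Choose an $M$ of least Euler characteristic in each class.

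Hambleton and Kreck \cite{HK2} show that two stably homeomorphic closed, oriented 4-manifolds with finite fundamental group and equal Euler characteristic are homeomorphic, provided that one has an $S^2\times S^2$ summand. Thus, every manifold in the class with Euler characteristic greater than $\chi(M)$ is some $M_n$. Theorem~\ref{parity}(b) now applies to all but those of bounded Euler characteristic, and these comprise finitely many homeomorphism types \cite{HK1}.
\end{proof}

Our methods do not reach the remaining values of $n$, even when $M$ is simply connected.

\begin{ques}
If $\ks(M)=0$, does $M_n$ have infinitely many smoothings for every sufficiently large $n$? Can the threshold in Theorem~\ref{main} be taken to be independent of $\pi_1M$ when $M$ is smooth?
\end{ques}

\end{document}
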